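\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Tridiagonal Random Matrices from a Corner of Fixed Size:\\ A Short Proof of Popescu's Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Popescu's two limit theorems for tridiagonal random matrices with independent entries. The first says that the moments of the eigenvalue distribution converge, in expectation and almost surely. The second says that their fluctuations converge to a Gaussian family.

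Both follow from one identity: adding a row and a column to the matrix changes a joint cumulant of traces by exactly as much as it does for a corner of fixed size. The argument also corrects two factors in the covariance as originally stated, and it applies to several matrices and to band matrices.
\end{abstract}

\section{Introduction}

The Gaussian ensembles can be brought to tridiagonal form without losing the independence of their entries. Dumitriu and Edelman \cite{DE} used this to realize the $\beta$-Hermite ensemble, for every $\beta>0$, as the spectrum of
\begin{equation}\label{model}
A_n=\begin{bmatrix}
d_n & b_{n-1} & & \\
b_{n-1} & d_{n-1} & \ddots & \\
 & \ddots & \ddots & b_1\\
 & & b_1 & d_1
\end{bmatrix},
\end{equation}
with independent entries $d_i\sim\mathcal N(0,2/\beta)$ and $b_i\sim\chi_{i\beta}/\sqrt\beta$. In \cite{DE2} they derived the global fluctuations of the spectrum from this model.

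Popescu \cite{P} showed that the particular laws of the entries matter very little. Suppose that the entries are independent, that the moments of $b_n/n^\alpha$ converge and that those of $d_n$ are bounded. Then the normalized traces of the powers of $X_n=n^{-\alpha}A_n$ converge \cite[Theorem 1]{P}. Under an assumption on the size of $b_n-\E[b_n]$, their fluctuations are Gaussian \cite[Theorem 3]{P}. He obtains almost sure convergence from Kolmogorov's strong law. For the fluctuations, he splits families of paths into connected components and estimates products of centered path weights, level by level.

Other approaches have appeared since. Bose and Sen \cite{BS}, and Babet and Popescu \cite{BP}, obtain the limiting eigenvalue distribution under weaker moment assumptions. Zhang \cite{Z} approximates the trace by a sum of $m$-dependent variables, cuts this sum into large and small blocks, and applies Lyapunov's theorem. Trinh \cite{T} uses the martingale central limit theorem, with the convergence of the variance as a separate input. These two arguments give the Gaussian limit in distribution, while \cite{P} also gives convergence of all joint moments.

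Here we prove both theorems of \cite{P}, including the convergence of moments, from a single lemma. No law of large numbers or central limit theorem is invoked. There are no boundary terms, blocks or martingales, and the only estimates concern a matrix whose size does not grow.

To see the idea, take the fourth power and a zero diagonal. Then
\[
Y_n:=\Tr A_n^4-\Tr A_{n-1}^4=2b_{n-1}^4+4b_{n-1}^2b_{n-2}^2 .
\]
If $m_k$ is the limit of the $k$th moment of $b_n/n^\alpha$, then $n^{-4\alpha}\E[Y_n]\to 2m_4+4m_2^2$. Summing over $n$, we find that $n^{-1}\E[\Tr X_n^4]$ tends to $(2m_4+4m_2^2)/(4\alpha+1)$. The variance can be treated in the same way, because
\[
\var(\Tr A_n^4)-\var(\Tr A_{n-1}^4)=\var(Y_n)+2\,\cov(Y_n,Y_{n-1})
\]
involves only $b_{n-1},b_{n-2},b_{n-3}$. Higher moments do not have local increments of this kind, but all cumulants do. The first cumulant gives the limit and the second gives the covariance. A crude bound on the cumulants gives both the almost sure convergence and the Gaussian law.

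The ingredients have a history. Sorting paths by their highest level and then summing over that level is the idea of \cite{P}. The vanishing of cumulants on disconnected families is the basis of Janson's method of dependency graphs \cite{J}, and cumulants of traces in the tridiagonal GUE model are expanded in \cite{AAM}. For biorthogonal ensembles, Breuer and Duits \cite{BD} use the related fact that each cumulant is determined by a finite window of the recurrence matrix. Linearization in the entries appears in \cite{DE2,Z}, and the fourth moment argument for almost sure convergence is standard (see \cite{T}). Our contribution is the corner identity \eqref{corner} and the reduction of both theorems to it.

Section~\ref{s:lln} contains the identity and the convergence of the moments. Section~\ref{s:clt} treats the fluctuations. In one regime the covariance displayed in \cite{P} needs two corrections. We prove the corrected formula and explain the difference in Remark~\ref{r:compare}. Section~\ref{s:ext} covers several matrices and band matrices.

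\section{Convergence of the Eigenvalue Moments}\label{s:lln}

Throughout, $\alpha>0$, the variables $d_1,b_1,d_2,b_2,\dots$ are independent with finite moments of all orders, $A_n$ is the matrix \eqref{model}, and $X_n=n^{-\alpha}A_n$. We write $\tr_n=\frac1n\Tr$. Rows and columns are labeled $n,n-1,\dots,1$ starting from the upper left, so the entries are $a_{ii}=d_i$ and $a_{i,i+1}=a_{i+1,i}=b_i$.

A \emph{path} of length $k$ is a string of integers $\gamma=(j_0,\dots,j_k)$, called its levels, with $j_0=j_k$ and $|j_u-j_{u-1}|\le1$. Thus $\Tr A_n^k$ is the sum of the weights $a_\gamma=a_{j_0j_1}\cdots a_{j_{k-1}j_k}$ over the paths of length $k$ in $\{1,\dots,n\}$. A step is \emph{flat} if $j_u=j_{u-1}$. We let $\ell_i(\gamma)$ be the number of steps along the edge $\{i,i+1\}$, which is always even. The translate of $\gamma$ by $n$ is denoted $\gamma+n$.

The joint cumulant of random variables $U_1,\dots,U_r$ is
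\[
\kappa(U_1,\dots,U_r)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{V\in\pi}\E\Big[\prod_{i\in V}U_i\Big],
\]
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. It is the mean for $r=1$ and the covariance for $r=2$. We use three textbook properties (see \cite[Chapter 3]{PT}).
\begin{itemize}
\item[(C1)] $\kappa$ is multilinear. By H\"older's inequality, $|\kappa(U_1,\dots,U_r)|\le c_r\prod_i\|U_i\|_{L^r}$.
\item[(C2)] $\kappa$ vanishes if its arguments can be split into two nonempty groups that are independent of each other. In particular, for $r\ge2$, adding constants to the arguments does not change it.
\item[(C3)] $\E[U_1\cdots U_r]=\sum_\pi\prod_{V\in\pi}\kappa(U_i:i\in V)$.
\end{itemize}

Fix integers $k_1,\dots,k_r\ge1$ and put $N=k_1+\dots+k_r$. For a random matrix $Y$, let
\[
K(Y)=\kappa\big(\Tr Y^{k_1},\dots,\Tr Y^{k_r}\big),
\]
and set
\[
\Delta_n=n^{-\alpha N}\big(K(A_n)-K(A_{n-1})\big),\qquad K(A_0)=0.
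\]

\begin{lemma}\label{l:corner}
Fix any $M>N$. For $n\ge M$, let $B_n$ be the upper left $M\times M$ corner of $X_n$, and let $B_n'$ be $B_n$ without its first row and column. Then
\begin{equation}\label{corner}
\Delta_n=K(B_n)-K(B_n').
\end{equation}
Moreover, for any $\theta\le\alpha N$,
\begin{align}
\Delta_n=O(n^{-\theta})\quad&\Longrightarrow\quad K(X_n)=O(n^{1-\theta}),\label{bound}\\
n^{\theta}\Delta_n\to c\quad&\Longrightarrow\quad n^{\theta-1}K(X_n)\to\frac{c}{\alpha N+1-\theta}.\label{limit}
\end{align}
\end{lemma}

\begin{proof}
By multilinearity,
\begin{equation}\label{paths}
\Delta_n=n^{-\alpha N}\sum\kappa(a_{\gamma_1},\dots,a_{\gamma_r}),
\end{equation}
where each $\gamma_i$ is a path of length $k_i$ in $\{1,\dots,n\}$ and at least one of them visits $n$. The right side of \eqref{corner} is the same sum, restricted to the tuples that stay above level $n-M$. Any other tuple visits both $n$ and a level $\le n-M$. Since it visits at most $N<M$ levels in all, it misses some level in between. The paths above that level and the paths below it use disjoint sets of entries, so the term vanishes by (C2). This proves \eqref{corner}.

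The last two claims follow from $K(X_n)=n^{-\alpha N}\sum_{p=1}^np^{\alpha N}\Delta_p$, since $\sum_{p=1}^np^s\sim n^{s+1}/(s+1)$ for $s=\alpha N-\theta\ge0$.
\end{proof}

Let $\Gamma_k$ be the set of paths of length $k$ with no flat step and with highest level $0$. It is empty for odd $k$ and has $\binom{k}{k/2}$ elements for even $k$.

\begin{theorem}[{\cite[Theorem 1]{P}}]\label{t:lln}
Suppose that, for every integer $k\ge0$,
\begin{equation}\label{H1}
\lim_{n\to\infty}\E\big[(b_n/n^\alpha)^k\big]=m_k\in\R\qquad\text{and}\qquad\sup_n\E\big[|d_n|^k\big]<\infty .
\end{equation}
Then, for every $k\ge1$, both $\E[\tr_nX_n^k]$ and, almost surely, $\tr_nX_n^k$ converge to
\[
L_k=\frac1{\alpha k+1}\sum_{\gamma\in\Gamma_k}\prod_{i<0}m_{\ell_i(\gamma)} .
\]
In particular $L_k=0$ for odd $k$.
\end{theorem}

\begin{proof}
For $r=1$ and $n>k$, formula \eqref{paths} reads $\Delta_n=\sum_\gamma n^{-\alpha k}\E[a_{\gamma+n}]$, summed over the finitely many paths of length $k$ with highest level $0$. By independence, each term is a product of moments of the variables $d_{n+i}/n^\alpha$ and $b_{n+i}/n^\alpha$. By \eqref{H1}, it tends to $0$ if $\gamma$ has a flat step and to $\prod_{i<0}m_{\ell_i(\gamma)}$ otherwise. Now \eqref{limit} with $\theta=0$ gives $\E[\tr_nX_n^k]\to L_k$.

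The entries of $B_n$ are bounded in every $L^q$, so \eqref{corner} and (C1) give $\Delta_n=O(1)$ for every $r$. By \eqref{bound}, each cumulant $\kappa_r$ of $\Tr X_n^k$ is $O(n)$. Hence
\[
\E\big[(\tr_nX_n^k-\E[\tr_nX_n^k])^4\big]=n^{-4}(\kappa_4+3\kappa_2^2)=O(n^{-2}).
\]
This is summable, so $\tr_nX_n^k-\E[\tr_nX_n^k]\to0$ almost surely.
\end{proof}

\section{Gaussian Fluctuations}\label{s:clt}

The size of the fluctuations can be read from $\Tr A_n^2=\sum d_i^2+2\sum b_i^2$. If $b_n^2/n^{2\alpha}$ has standard deviation of order $n^{-\epsilon}$, with $0\le\epsilon\le\alpha$, then $\tr_nX_n^2$ has standard deviation of order $n^{-\epsilon-1/2}$. For a polynomial $P$ we therefore set
\[
S_n(P)=n^{\epsilon+1/2}\big(\tr_nP(X_n)-\E[\tr_nP(X_n)]\big),\qquad S_n(k)=S_n(x^k).
\]

Two pieces of notation are needed for the covariance. First, $\Gamma(k,l)$ is the set of pairs $(\gamma_1,\gamma_2)$ of paths of lengths $k$ and $l$, without flat steps, that have an edge in common and whose overall highest level is $0$. It is finite, and it is empty unless $k$ and $l$ are both even. Second, with the convention $0^0=1$,
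\[
u_k=\begin{cases}k\binom{k-1}{k/2}\,m_2^{k/2-1},&k\text{ even},\\[2pt]0,&k\text{ odd},\end{cases}
\qquad
v_k=\begin{cases}0,&k\text{ even},\\[2pt]k\binom{k-1}{(k-1)/2}\,m_2^{(k-1)/2},&k\text{ odd}.\end{cases}
\]

\begin{theorem}[{\cite[Theorem 3]{P}}, with the covariance corrected]\label{t:clt}
Assume \eqref{H1}. Let $0\le\epsilon\le\alpha$, put $z_n=n^{\epsilon-2\alpha}(b_n^2-\E[b_n^2])$, and suppose that
\begin{equation}\label{H2}
\sup_n\E\big[|z_n|^q\big]<\infty\ \text{ for all }q\ge1,\qquad\var(z_n)\to\sigma_b^2,\qquad\var(d_n)\to\sigma_d^2 .
\end{equation}
Then $\{S_n(k)\}_{k\ge1}$ converges, in joint moments and in finite dimensional distributions, to a centered Gaussian family with covariance
\[
D(k,l)=\frac{G(k,l)}{\alpha(k+l)+1-2\epsilon},
\]
where
\[
G(k,l)=\begin{cases}
\displaystyle\sum_{(\gamma_1,\gamma_2)\in\Gamma(k,l)}\Big(\prod_{i<0}m_{\ell_i(\gamma_1)+\ell_i(\gamma_2)}-\prod_{i<0}m_{\ell_i(\gamma_1)}m_{\ell_i(\gamma_2)}\Big),&\epsilon=0,\\[16pt]
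\sigma_b^2\,u_ku_l,&0<\epsilon<\alpha,\\[4pt]
\sigma_b^2\,u_ku_l+\sigma_d^2\,v_kv_l,&\epsilon=\alpha.
\end{cases}
\]
In particular, for $P(x)=\sum_kc_kx^k$, the variable $S_n(P)$ converges in moments and in distribution to $\mathcal N\big(0,\sum_{k,l\ge1}c_kc_lD(k,l)\big)$.
\end{theorem}

\begin{remark}
In \cite{P} the conditions on $z_n$ are imposed on other powers of $b_n$ as well. We need them only for the square.
\end{remark}

\begin{proof}
Let $\xi_n\in\R^{2M-1}$ list the $M$ diagonal entries of $B_n$ and the squares of its $M-1$ superdiagonal entries. Since every $\ell_i(\gamma)$ is even, $\Tr B_n^k=F_k(\xi_n)$ for a polynomial $F_k$ that does not depend on $n$. Write
\[
\xi_n=\E[\xi_n]+n^{-\epsilon}\zeta_n .
\]
By \eqref{H1}, $\E[\xi_n]\to\xi_*=(0,\dots,0,m_2,\dots,m_2)$. The coordinates of $\zeta_n$ are independent and centered. They are bounded in every $L^q$, by \eqref{H1}, \eqref{H2} and $\epsilon\le\alpha$. Taylor's formula gives
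\begin{equation}\label{taylor}
n^\epsilon\big(F_k(\xi_n)-F_k(\E[\xi_n])\big)=\nabla F_k(\E[\xi_n])\cdot\zeta_n+n^{-\epsilon}R_n,
\end{equation}
where $R_n$ is a polynomial in $\zeta_n$ with bounded degree and bounded coefficients. So $R_n$, and with it the whole right side, is bounded in every $L^q$. All of this also applies to $B_n'$, with $M-1$ in place of $M$.

\medskip\noindent\textbf{The higher cumulants.}
Let $r\ge2$. By \eqref{taylor}, (C1) and (C2), both $K(B_n)$ and $K(B_n')$ are $O(n^{-r\epsilon})$. Lemma~\ref{l:corner} with $\theta=r\epsilon\le\alpha N$ yields
\[
\kappa\big(S_n(k_1),\dots,S_n(k_r)\big)=n^{r(\epsilon-1/2)}K(X_n)=O(n^{1-r/2}).
\]
Thus all cumulants of order $r\ge3$ tend to zero. If the covariances tend to $D$, then by (C3) each joint moment tends to the sum over pairings of products of values of $D$. These are the moments of the Gaussian family, and they determine its law. So it remains to take $r=2$ and $(k_1,k_2)=(k,l)$ and, in view of \eqref{limit}, to show that
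\[
n^{2\epsilon}\Delta_n\to G(k,l).
\]

\medskip\noindent\textbf{The covariance for $\epsilon=0$.}
Here $\Delta_n$ is the sum of $n^{-\alpha(k+l)}\cov(a_{\gamma_1+n},a_{\gamma_2+n})$ over the pairs of paths in $(-M,0]$ with overall highest level $0$, and these include all of $\Gamma(k,l)$. As in the proof of Theorem~\ref{t:lln}, a term with a flat step tends to $0$, and any other term tends to
\[
\prod_{i<0}m_{\ell_i(\gamma_1)+\ell_i(\gamma_2)}-\prod_{i<0}m_{\ell_i(\gamma_1)}m_{\ell_i(\gamma_2)}.
\]
This difference is zero when the paths have no edge in common, so $\Delta_n\to G(k,l)$.

\medskip\noindent\textbf{The covariance for $\epsilon>0$.}
Now the remainder in \eqref{taylor} tends to zero in $L^2$. Hence
\[
n^{2\epsilon}K(B_n)\to Q_M:=\sum_{x=1}^{2M-1}\tau_x\,\partial_xF_k(\xi_*)\,\partial_xF_l(\xi_*),
\]
where $\tau_x$ is the limiting variance of the $x$th coordinate of $\zeta_n$. For an off-diagonal coordinate $\tau_x=\sigma_b^2$. For a diagonal one, $\tau_x=\sigma_d^2$ if $\epsilon=\alpha$ and $\tau_x=0$ otherwise. By \eqref{corner}, $n^{2\epsilon}\Delta_n\to Q_M-Q_{M-1}$ for every $M>k+l$. Since $\Delta_n$ does not depend on $M$, this limit equals $\lim_{M\to\infty}Q_M/M$.

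The point $\xi_*$ corresponds to the $M\times M$ tridiagonal matrix $J$ with zero diagonal and off-diagonal entries $t=\sqrt{m_2}$. The differential of $Y\mapsto\Tr Y^k$ is $H\mapsto k\,\Tr(Y^{k-1}H)$. So the derivatives of $F_k$ at $\xi_*$ in the diagonal and off-diagonal coordinates are, respectively,
\[
k\,(J^{k-1})_{ii}\qquad\text{and}\qquad k\,t^{-1}(J^{k-1})_{i,i+1},
\]
the second being understood by continuity if $t=0$. Now $(J^{k-1})_{ij}$ is $t^{k-1}$ times the number of walks from $i$ to $j$ that have $k-1$ steps $\pm1$ and stay among the $M$ indices of $J$. The two derivatives therefore lie in $[0,v_k]$ and $[0,u_k]$, and they equal $v_k$ and $u_k$ unless $i$ is within distance $k$ of an end. It follows that $Q_M=M\,G(k,l)+O(1)$, which completes the proof.
\end{proof}

\begin{remark}\label{r:compare}
For $\epsilon=0$ our covariance is the one in \cite{P}. For $\epsilon>0$, the formula in the arXiv text of \cite{P} needs two corrections.

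First, for $\epsilon=\alpha$, its denominator $\alpha(k+l)$ must be $\alpha(k+l)+1-2\alpha$, as it is in \cite{Z}. Indeed $S_n(1)=n^{-1/2}\sum_{i\le n}(d_i-\E[d_i])$ has limiting variance $\sigma_d^2$, not $\sigma_d^2/(2\alpha)$. Second, $m_2$ must be replaced by $\sqrt{m_2}$. Indeed, multiplying all entries by $c$ multiplies $D(k,l)$ by $c^{k+l}$ and $m_2$ by $c^2$. Neither correction is visible in the $\beta$-Hermite model, where $\alpha=1/2$ and $m_2=1$.

After these corrections the formulas agree. This is immediate unless $k$ and $l$ are both even. In that case the corrected numerator of \cite{P} is
\[
\sum_{(\gamma_1,\gamma_2)\in\Gamma(k,l)}\ \sum_{i<0}C\big(\ell_i(\gamma_1),\ell_i(\gamma_2)\big)\,m_2^{(k+l-\ell_i(\gamma_1)-\ell_i(\gamma_2))/2},
\]
where $C(g,h)=\lim n^{2\epsilon}\cov\big((b_n/n^\alpha)^g,(b_n/n^\alpha)^h\big)$. Taylor's formula gives $C(g,h)=\frac{gh}4\sigma_b^2m_2^{(g+h)/2-2}$ for even $g,h\ge2$, and $C(g,h)=0$ if $gh=0$. So the numerator is $\frac14\sigma_b^2m_2^{(k+l)/2-2}\sum\sum\ell_i(\gamma_1)\ell_i(\gamma_2)$. The double sum counts pairs in $\Gamma(k,l)$ with one marked step in each path, both on the same edge. Translating the paths separately into $\Gamma_k$ and $\Gamma_l$ shows that there are $kl\binom k{k/2}\binom l{l/2}$ of them, a count also made in \cite[Corollary 2]{P}. Since $u_k=\frac k2\binom k{k/2}m_2^{k/2-1}$, the numerator equals $\sigma_b^2u_ku_l$.
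\end{remark}

\begin{corollary}[\cite{DE2,P}]
For the $\beta$-Hermite model, the moments of the eigenvalue distribution of $A_n/\sqrt n$ converge almost surely to those of the semicircle law. The centered traces $\Tr X_n^k-\E[\Tr X_n^k]$ converge to a Gaussian family with covariance
\[
D(k,l)=\frac{4\,(u_ku_l+v_kv_l)}{\beta\,(k+l)},
\]
where $u_k$ and $v_k$ are evaluated at $m_2=1$.
\end{corollary}

\begin{proof}
Take $\alpha=\epsilon=1/2$. The $r$th cumulant of $\chi^2_\nu$ is $2^{r-1}(r-1)!\,\nu$. So $z_n=(\chi^2_{n\beta}-n\beta)/(\beta\sqrt n)$ has bounded moments, and $\sigma_b^2=\sigma_d^2=2/\beta$. It follows that $b_n/\sqrt n\to1$ in every $L^q$. Hence $m_k=1$ for all $k$, and $L_{2j}=\binom{2j}j/(j+1)$.
\end{proof}

\section{Extensions: Several Matrices and Band Matrices}\label{s:ext}

The last two sections of \cite{P} state analogues of both theorems for several matrices and for matrices of fixed band width. The corner identity handles the two settings together.

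Fix $w\ge1$. For each $s$ in a finite set, let $\alpha_s>0$ and let $(a^s_{ij})_{i,j\ge1}$ be a symmetric array that vanishes for $|i-j|>w$. Suppose that all the variables $a^s_{ij}$ with $i\ge j$ are independent and have finite moments. Put
\[
X_n^{(s)}=n^{-\alpha_s}(a^s_{ij})_{i,j\le n},\qquad y_n^{s,h}=n^{-\alpha_s}a^s_{n,n-h}\quad(0\le h\le w,\ n>h).
\]
A \emph{word} is a product $W_n=X_n^{(s_1)}\cdots X_n^{(s_k)}$ with $s_1,\dots,s_k$ fixed.

\begin{theorem}
Suppose that all moments of each $y_n^{s,h}$ converge as $n\to\infty$. Then, for every word, $\tr_nW_n$ converges to a constant, in expectation and almost surely.

Suppose also that, for some $0\le\epsilon\le\min_s\alpha_s$, each sequence $n^\epsilon(y_n^{s,h}-\E[y_n^{s,h}])$ is bounded in every $L^q$ and has convergent variance. Then the family $n^{\epsilon+1/2}(\tr_nW_n-\E[\tr_nW_n])$, indexed by the words, converges in joint moments to a centered Gaussian family.
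\end{theorem}

\begin{proof}
Let $K$ be the joint cumulant of the traces of $r$ words with $N$ letters in all. In Lemma~\ref{l:corner}, replace $\alpha N$ by the sum of the exponents $\alpha_s$ of these letters, allow steps of size up to $w$, and take $M>wN$. If a tuple of paths visits both $n$ and a level $\le n-M$, then two consecutive visited levels are more than $w$ apart. No path crosses this gap, so the lemma holds with the same proof.

By \eqref{corner} and independence, $\Delta_n$ is a fixed polynomial in the moments of the entries of the corners. It therefore converges for every $r$, and the first statement follows as in Theorem~\ref{t:lln}.

For the second statement, let $\xi_n$ list the entries of the corners on and above the diagonal. The trace of a word in the corners is a polynomial in $\xi_n$, so \eqref{taylor} applies and gives $\Delta_n=O(n^{-r\epsilon})$ for $r\ge2$. For $r=2$, the sequence $n^{2\epsilon}\Delta_n$ converges. We have just seen this when $\epsilon=0$, and it follows from \eqref{taylor} when $\epsilon>0$. By \eqref{bound} and \eqref{limit}, the covariances of the family converge and its higher cumulants tend to zero.
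\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} A. Abdesselam, G. W. Anderson and A. R. Miller, \emph{Tridiagonalized GUE matrices are a matrix model for labeled mobiles}, arXiv:1404.7415.

\bibitem{BP} L. Babet and I. Popescu, \emph{Tridiagonal random matrices, an analytic approach}, arXiv:2512.03628.

\bibitem{BS} A. Bose and S. Sen, \emph{Finite diagonal random matrices}, J. Theoret. Probab. \textbf{26} (2013), 819--835.

\bibitem{BD} J. Breuer and M. Duits, \emph{Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients}, arXiv:1309.6224.

\bibitem{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem{DE2} I. Dumitriu and A. Edelman, \emph{Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models}, J. Math. Phys. \textbf{47} (2006), 063302.

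\bibitem{J} S. Janson, \emph{Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs}, Ann. Probab. \textbf{16} (1988), 305--312.

\bibitem{PT} G. Peccati and M. S. Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.

\bibitem{P} I. Popescu, \emph{General tridiagonal random matrix models, limiting distributions and fluctuations}, Probab. Theory Related Fields \textbf{144} (2009), 179--220; arXiv:math/0610827. Statement numbers refer to the arXiv text.

\bibitem{T} K. D. Trinh, \emph{Global spectrum fluctuations for Gaussian beta ensembles: a martingale approach}, arXiv:1710.03921.

\bibitem{Z} D. Zhang, \emph{Tridiagonal random matrix: Gaussian fluctuations and deviations}, arXiv:1506.04580.

\end{thebibliography}

\end{document}
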